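\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef\nn=12854\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
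\numberwithin{equation}{section}

\title{The stable forking conjecture cannot be repaired}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freitag and Mutchnik refuted the stable forking conjecture. We show that it cannot be rescued by enlarging the language, by replacing stability with the omission of some other finite pattern, or by doing both. Every formula of every simple theory is realized by the forking relation of a simple theory, in a way that survives all simple expansions. In particular, there is a countable supersimple theory such that, in every simple theory interpreting it and for every $k$, some instance of forking is witnessed only by formulas with the $k$-independence property. Some other counterexamples \emph{are} repaired by an expansion: we show that stable forking is not preserved under reducts.
\end{abstract}

\maketitle

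\section{Introduction}

The \emph{stable forking conjecture} of Hart, Kim and Pillay (see \cite{Kim01,KP01}) gave a precise form to a common view of simple theories: a simple theory should be a stable geometry together with random structure that has no effect on forking. The view was well supported. Forking in simple theories obeys nearly the same calculus as in stable ones \cite{KP97}, and in the classical unstable examples it is the forking of a stable reduct.

\begin{definition}
A simple theory has \emph{stable forking} if, whenever $a\nind_C b$, some formula $\psi(x,d)\in\tp(a/Cb)$ forks over $C$ and is an instance of a stable formula $\psi(x,y)$.
\end{definition}

The conjecture was that every simple theory has stable forking. Work on it includes the following.

\begin{itemize}
\item Kim \cite{Kim01} proves it for one-based theories that eliminate hyperimaginaries, and Palac\'in and Wagner \cite{PW13} for countably categorical supersimple CM-trivial theories.
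\item Casanovas and Potier \cite{CP18} show that stable forking passes between $T$ and $T^{\mathrm{eq}}$.
\item Mutchnik \cite{Mut26} reduces stability of the forking relation in each finite rank to finitely many pregeometries.
\item Freitag and Mutchnik \cite{FM26} refute the conjecture, using a vector space over a noncommutative division ring built from the random bipartite graph.
\end{itemize}
A related expectation, that simple theories eliminate hyperimaginaries, has since been refuted by Chernikov \cite{Che26}.

A single counterexample leaves open whether the underlying view was wrong or only stated too strongly. There are two natural ways to weaken it.

The first is to enlarge the language. The conjecture could fail because a theory omits some of the structure responsible for its forking, so one can ask whether every simple theory is \emph{interpretable} in a simple theory with stable forking. This really is a weaker demand, by Theorem \ref{reducts} below.

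The second is to allow more formulas. Say that $\psi(x_0;\ldots;x_k)$ \emph{traces} a $(k+1)$-partite $(k+1)$-uniform hypergraph $H$ if there are tuples $(a_g)_{g\in H}$ such that, for $g_0,\ldots,g_k$ in the respective parts, $\psi(a_{g_0},\ldots,a_{g_k})$ holds exactly when $g_0\ldots g_k$ is an edge. A formula is stable if it fails to trace some finite half graph. It has the \emph{$k$-independence property} $\mathrm{IP}_k$ if it traces all finite such $H$, and it is \emph{$k$-dependent} otherwise \cite{CPT19}. Every condition that consists in omitting a finite pattern therefore implies $k$-dependence for some $k$. Asking for $1$-dependent witnesses to forking is Chernikov's dependent dividing conjecture \cite{Che14}, which the computation in \cite{FM26} also refutes. One can still ask for $k$-dependent witnesses when $k\geq 2$.

We show that neither weakening is true, and that combining them does not help. The reason is that forking in simple theories is as complicated as simple theories themselves.

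\begin{theorem}\label{universal}
Let $T_0$ be a complete simple theory with infinite models. There is a complete simple theory $T$ with $|T|=|T_0|$, obtained from $T_0^{\mathrm{eq}}$ by adding one sort $V$ and no new structure on the old sorts, with the following properties.
\begin{enumerate}
\item If $T_0$ is supersimple or stable, so is $T$.
\item For each formula $\varphi(x_0,\ldots,x_k)$ of $T_0$ with $k\geq1$, there are $n<\omega$ and $\emptyset$-definable functions $\alpha_0(x_0,v),\ldots,\alpha_k(x_k,v)$, where $v$ ranges over $V^n$, such that the following holds. Let $T'$ be \emph{any} simple theory interpreting $T$ without parameters, and let $B$ be a small subset of the old sorts. Then there is $v\in V^n$ such that, for all $a_0,\ldots,a_k$ from $B$,
\[
\models\varphi(a_0,\ldots,a_k)\quad\Longleftrightarrow\quad
\alpha_0(a_0,v)\nind\alpha_1(a_1,v)\ldots\alpha_k(a_k,v),
\]
where forking is computed in $T'$ over $\emptyset$.
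\end{enumerate}
\end{theorem}

Here and below $T'$ may be $T$ itself or any simple expansion of it, and tuples may be imaginary. An interpretation with parameters is handled by naming them, which preserves simplicity and stable forking.

\begin{theorem}\label{permanent}
There is a countable supersimple theory $T$ such that the following holds in every simple theory $T'$ interpreting $T$ without parameters. For each $k\geq 1$ there are $a_0,\ldots,a_k$ with $a_0\nind a_1\ldots a_k$ such that every formula $\psi(x_0;\ldots;x_k)\in\tp(a_0\ldots a_k)$ for which $\psi(x_0,a_1,\ldots,a_k)$ forks over $\emptyset$ has $\mathrm{IP}_k$.

In particular, $T$ is not interpretable, even with parameters, in any simple theory with stable forking.
\end{theorem}

The last assertion is not a formal consequence of the failure of stable forking in $T$:

\begin{theorem}\label{reducts}
There is a simple theory with stable forking that has a reduct without stable forking.
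\end{theorem}

These results have a limited scope. The theories of Theorems \ref{universal} and \ref{permanent} have infinite rank, and we do not address the questions of \cite{FM26} about finite rank and countable categoricity.

\subsection{Use of AI}
This paper, including its proofs, was produced by an AI system. The proofs have not been formally verified.

\subsection{Motivating examples}

Consider an infinite-dimensional vector space over a pseudofinite field, which is supersimple \cite{GMS15}. Take generic vectors, and apply to them some linear forms with coefficients depending on a parameter $a$ and some with coefficients depending on a parameter $b$. Whether the resulting vectors are linearly dependent is decided by determinants. It is therefore a stable relation between $a$ and $b$.

Freitag and Mutchnik use noncommuting scalars $X_a,X_b$, and keep the division ring as a whole from being definable. They exhibit four linear forms, two involving $X_a$ and two involving $X_b$, which are dependent exactly when $X_a$ and $X_b$ commute. This idea is the starting point of our construction, and our proof of simplicity follows the outline of theirs.

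We add two things. First, their four forms are a cycle that linearizes a commutator, and any group word can be linearized in the same way. We build a division ring in which iterated commutators record all formulas of a given theory. Second, forking is usually sensitive to the language, but for generic elements of a definable group it is controlled by the group. A definable automorphism preserves genericity in every simple expansion, and a set with infinitely many disjoint translates is non-generic in every simple expansion. These two facts decide all the instances of forking that we need.

For Theorem \ref{reducts} we use a different source of examples. Evans \cite{Eva03,Eva05} showed that forgetting the orientation of a directed graph can turn a trivial one-based stable theory into one with complicated forking. We add a random relation to a construction of this kind.

\subsection{Organization}

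Section \ref{algebra} constructs the division ring and collects the linear algebra. Section \ref{theory} describes types in a vector space over an arbitrary piecewise definable division ring. Section \ref{forking} proves simplicity of this theory, computes forking between generic vectors in its simple expansions, and deduces Theorems \ref{universal} and \ref{permanent}. Theorem \ref{reducts} is proved in a sidebar at the end, which is independent of the rest.

\section{Algebraic preliminaries}\label{algebra}

Fix a complete theory $T_0=T_0^{\mathrm{eq}}$ with infinite models, and a monster model $\M_0$.

\subsection{Piecewise definable division rings}

\begin{definition}
A division ring $Q$ is \emph{piecewise definable} in $T_0$ if it is a directed union of at most $|T_0|$ subsets $Q_i$, its \emph{pieces}, each identified with an $\emptyset$-definable subset of $\M_0$. We require that the inclusions between pieces be $\emptyset$-definable, as well as the graphs of addition and multiplication restricted to each $Q_i\times Q_j\times Q_l$.
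\end{definition}

The imaginaries representing an element of $Q$ in different pieces are interdefinable, so we treat elements of $Q$ as imaginaries. For $A\subseteq\M_0$ algebraically closed, $Q(A):=Q\cap A$ is a division subring. By saturation, the sums, differences, products and inverses of the elements of one piece all lie in a single piece. Hence the same formulas define a division ring in every model of $T_0$.

\subsection{The commutator division ring of a theory}\label{ring}

For each formula $\varphi(x_0,\ldots,x_k)$ with $k\geq1$, where each $x_l$ is a single imaginary variable, let $S_{\varphi,l}$ be a copy of the sort of $x_l$. We regard these copies as pairwise disjoint, and call the elements of $S_{\varphi,l}$ \emph{labels of index $l$}.

A \emph{partial tuple} for $\varphi$ is a set $\sigma\subseteq\bigcup_l S_{\varphi,l}$ with exactly one element in $S_{\varphi,0}$ and at most one in each other $S_{\varphi,l}$. It is \emph{full} if it has $k+1$ elements. A label $b\notin\sigma$ is \emph{new} for $\sigma$ if $\sigma b:=\sigma\cup\{b\}$ is again a partial tuple for $\varphi$.

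Let $F$ be the commutative field of rational functions over $\mathbb{Q}$ in variables $Y_\sigma$, one for each partial tuple $\sigma$ that is not full. For a full tuple $\sigma=\{a_0,\ldots,a_k\}$ for $\varphi$, set
\[
Y_\sigma=\begin{cases}1&\text{if }\models\varphi(a_0,\ldots,a_k),\\-1&\text{otherwise.}\end{cases}
\]
For each label $b$ of positive index, define
\[
\tau_b(Y_\sigma)=\begin{cases}Y_\sigma Y_{\sigma b}&\text{if $b$ is new for $\sigma$,}\\ Y_\sigma&\text{otherwise.}\end{cases}
\]
No label is new for a full tuple, so this formula is also correct for the constants $Y_\sigma=\pm1$.

\begin{lemma}
The $\tau_b$ are pairwise commuting automorphisms of $F$.
\end{lemma}

\begin{proof}
Since $\tau_b$ fixes $Y_{\sigma b}$, replacing $Y_{\sigma b}$ by $Y_{\sigma b}^{-1}$ in its definition gives an inverse on the ring of Laurent polynomials. So $\tau_b$ extends to an automorphism of $F$.

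We compute $\tau_b\tau_{b'}$ and $\tau_{b'}\tau_b$ on $Y_\sigma$. If neither label is new for $\sigma$, both fix it. If only $b$ is new, then $b'$ is not new for $\sigma b$ either, and both give $Y_\sigma Y_{\sigma b}$. Suppose both are new. If they have the same index, both composites give $Y_\sigma Y_{\sigma b}Y_{\sigma b'}$. If not, both give $Y_\sigma Y_{\sigma b}Y_{\sigma b'}Y_{\sigma bb'}$.
\end{proof}

Let $B$ be a finite set of labels, and let $F_B\subseteq F$ be generated by the $Y_\sigma$ with $\sigma\subseteq B$. Let $R_B$ be the skew polynomial ring over $F_B$ in commuting variables $X_b$, one for each $b\in B$ of positive index, with $X_bf=\tau_b(f)X_b$ for $f\in F_B$. This is a Noetherian domain, so it has a division ring of fractions $Q_B$ \cite[1.2.9, 2.1.15]{MR87}. For $B\subseteq B'$ the inclusion $R_B\subseteq R_{B'}$ extends to $Q_B\subseteq Q_{B'}$. The \emph{commutator division ring} of $T_0$ is $Q:=\bigcup_BQ_B$.

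Put $Z_a=Y_{\{a\}}$ if $a$ has index $0$, and $Z_b=X_b$ if $b$ has positive index. Define group words by
\[
w_0=z_0,\qquad w_l=z_l\,w_{l-1}\,z_l^{-1}\,w_{l-1}^{-1}.
\]

\begin{prop}\label{commutators}
The ring $Q$ is piecewise definable in $T_0$, and on each $S_{\varphi,l}$ the map $b\mapsto Z_b$ is an $\emptyset$-definable map into a piece. For $a_l\in S_{\varphi,l}$,
\[
w_k(Z_{a_0},\ldots,Z_{a_k})=\begin{cases}1&\text{if }\models\varphi(a_0,\ldots,a_k),\\-1&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
If $b$ is new for $\sigma$, then
\[
X_bY_\sigma X_b^{-1}Y_\sigma^{-1}=\tau_b(Y_\sigma)Y_\sigma^{-1}=Y_{\sigma b}.
\]
By induction, $w_l(Z_{a_0},\ldots,Z_{a_l})=Y_{\{a_0,\ldots,a_l\}}$, which gives the last assertion. The same identity shows that the $Z_b$ generate $Q$ as a division ring.

Consider terms $t(z_1,\ldots,z_m)$ in the language $\{0,1,+,-,\cdot,{}^{-1}\}$, with $0^{-1}=0$ and with a sort of labels assigned to each variable. Write $t[\bar b]=t(Z_{b_1},\ldots,Z_{b_m})$. A bijection $B\to B'$ that preserves the sorts of labels and the truth values on full tuples induces an isomorphism $Q_B\to Q_{B'}$ respecting the elements $Z_b$. So whether $t[\bar b]=0$ depends only on the equalities among the entries of $\bar b$ and on the truth values of finitely many formulas at these entries. It is therefore an $\emptyset$-definable condition.

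For a finite set $i$ of terms, let $Q_i$ be the set of all their values. It is the quotient of a finite disjoint union of sorts by an $\emptyset$-definable equivalence relation, so it can be identified with an $\emptyset$-definable set. The inclusions and the graphs of the operations are expressed by the vanishing of terms, so they are $\emptyset$-definable too.
\end{proof}

\subsection{Modules over division rings}

In this subsection $Q$ is any division ring and $V$ is a left $Q$-vector space.

\begin{lemma}\label{scalars}
Let $Q'\subseteq Q$ be a division subring and $e$ a $Q$-independent tuple in $V$. Then every $Q'$-independent subset of the span $Q'e$ is $Q$-independent.
\end{lemma}

\begin{proof}
We may assume that the subset and $e$ are finite. Extend the subset to a $Q'$-basis $d$ of $Q'e$. Then $Qd=Qe$ and $|d|=|e|$, so $d$ is $Q$-independent.
\end{proof}

The next lemma turns a product of scalars into a system of linear forms, each involving only one factor.

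\begin{lemma}\label{cycle}
Let $n\geq2$, let $s_1,\ldots,s_n\in Q$ be nonzero, and put $s=s_n\cdots s_1$. For $v=(v_0,\ldots,v_{n-1})\in V^n$, set $v_n=v_0$ and
\[
u_t=v_t-s_tv_{t-1}\qquad(1\leq t\leq n).
\]
\begin{enumerate}
\item For each $r$, the map $v\mapsto(v_0,(u_t)_{t\neq r})$ is an automorphism of the group $V^n$.
\item If $s\neq1$, the map $v\mapsto(u_1,\ldots,u_n)$ is an automorphism of the group $V^n$.
\item If $s=1$, each $u_r$ is a $Q$-linear combination of the other $u_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
All these maps are additive. Given arbitrary values of $v_0$ and of $u_t$ for $t\neq r$, we solve uniquely for $v_1,\ldots,v_{r-1}$ going up from $v_0$, and for $v_{n-1},\ldots,v_r$ going down from $v_n=v_0$. This proves (1). A telescoping sum gives
\[
\sum_{t=1}^n s_n\cdots s_{t+1}\,u_t=(1-s)v_0,
\]
which proves (3). If $s\neq1$, the same identity lets us exchange $v_0$ for $u_r$ in the coordinates of (1), which proves (2).
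\end{proof}

\section{The theory $T^Q$}\label{theory}

Let $Q$ be any piecewise definable division ring in $T_0$. Add to the language of $T_0$ a sort $V$ with the language of abelian groups, and a function symbol $Q_i\times V\to V$ for each piece. The theory $T^Q$ consists of $T_0$ and axioms saying:

\begin{itemize}
\item the new functions agree along the inclusions of pieces, and make $V$ a left $Q$-vector space;
\item for each $i$ and $m$, there are $m$ vectors that satisfy no nontrivial linear relation with coefficients in $Q_i$.
\end{itemize}

Any infinite-dimensional vector space gives a model. Conversely, $V$ has dimension at least $\kappa$ in a $\kappa$-saturated model, since the partial type of $\kappa$ independent vectors is consistent. From now on $\acl$ denotes algebraic closure in $T_0$.

A \emph{frame} in a sufficiently saturated model of $T^Q$ is a pair $(A,e)$, where $A=\acl(A)$ is a small subset of the old sorts and $e$ is a small $Q$-independent tuple of vectors. It generates the substructure $\langle A,e\rangle:=A\cup Q(A)e$.

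\begin{lemma}\label{frames}
Let $(A,e)$ and $(A',e')$ be frames in sufficiently saturated models of $T^Q$, with $e$ and $e'$ indexed by the same set. Let $f:A\to A'$ be a $T_0$-elementary bijection. Then $f$ extends to an elementary map $\langle A,e\rangle\to\langle A',e'\rangle$ taking $e$ to $e'$.
\end{lemma}

\begin{proof}
The map $f$ restricts to a ring isomorphism $Q(A)\to Q(A')$. So $\sum q_je_j\mapsto\sum f(q_j)e'_j$ extends it to an isomorphism of substructures. We check that these isomorphisms form a back-and-forth system.

To add an element $b$ of an old sort, extend $f$ to $\acl(Ab)$ by saturation. To add a vector $\sum q_je_j\in Qe$, add the finitely many nonzero $q_j$ in this way. To add a vector outside $Qe$, append it to $e$, and append any vector outside $Qe'$ to $e'$.
\end{proof}

In particular $T^Q$ is complete, and it induces no new structure on the old sorts. Fix a monster model $\M=(\M_0,V)$. For a small set $X\subseteq\M$, let $W(X)$ be the $Q$-span of $X\cap V$.

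\begin{lemma}\label{closure}
For each small $X$ there is a least set $c(X)$ among the sets $A$ such that $X\subseteq\langle A,e\rangle$ for some frame $(A,e)$. Moreover:
\begin{enumerate}
\item $X\subseteq\langle c(X),d\rangle$ for every basis $d\subseteq X$ of $W(X)$.
\item The operator $c$ is monotone, and $c(X)$ is the union of the sets $c(X_0)$ for finite $X_0\subseteq X$. If $X$ is finite, then $c(X)$ is the algebraic closure of a finite set.
\item If $W(XZ)\cap W(YZ)=W(Z)$, then $c(XYZ)=\acl(c(XZ)\,c(YZ))$.
\item If $M\prec\M$, then $c(M)=M\cap\M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a basis $d\subseteq X$ of $W(X)$. Let $c(X)$ be the algebraic closure of $X\cap\M_0$ together with the coordinates, in the basis $d$, of all vectors of $X$. Then $X\subseteq\langle c(X),d\rangle$.

Suppose $X\subseteq\langle A,e\rangle$, and let $x\in X\cap V$ be outside $d$. The tuple $dx$ is $Q$-dependent, so it is $Q(A)$-dependent by Lemma \ref{scalars}. As $d$ is independent, $x\in Q(A)d$. Thus the coordinates of $x$ lie in $A$, and $c(X)\subseteq A$. This proves minimality, so $c(X)$ does not depend on $d$, and (1) holds. Monotonicity follows from minimality, and the rest of (2) from the description by coordinates.

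For (3), choose a basis $d\subseteq Z$ of $W(Z)$, and extend it to bases $df\subseteq XZ$ of $W(XZ)$ and $dg\subseteq YZ$ of $W(YZ)$. By hypothesis $dfg$ is independent. So $(\acl(c(XZ)\,c(YZ)),dfg)$ is a frame whose substructure contains $XYZ$. This gives one inclusion, and monotonicity gives the other.

For (4), the coordinates of a vector of $M$ in a basis from $M$ are definable over $M$, so they lie in $M$.
\end{proof}

\section{Permanence of unstable forking}\label{forking}

\subsection{Independence in and simplicity of $T^Q$}

Assume that $T_0$ is simple, and write $\ind^0$ for its forking independence. We use the following criterion.

\begin{fact}[Kim and Pillay \cite{KP97}]\label{KP}
Let $\ind^*$ be an automorphism-invariant ternary relation on small subsets of a monster model of $T$, with the following properties.
\begin{itemize}
\item \emph{Symmetry:} $X\ind^*_ZY$ implies $Y\ind^*_ZX$.
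\item \emph{Finite character:} $X\ind^*_ZY$ holds exactly when $X\ind^*_ZY_0$ for all finite $Y_0\subseteq Y$.
\item \emph{Transitivity:} for $Z\subseteq Y\subseteq Y'$, we have $X\ind^*_ZY'$ exactly when $X\ind^*_ZY$ and $X\ind^*_YY'$.
\item \emph{Local character:} for finite $X$ and any $Y$, there is $Y_1\subseteq Y$ with $|Y_1|\leq|T|$ and $X\ind^*_{Y_1}Y$.
\item \emph{Extension:} for all $X,Y,Z$ there is $X'\equiv_ZX$ with $X'\ind^*_ZY$.
\item \emph{Independence theorem:} if $M$ is a model, $Y_1\ind^*_MY_2$, $X_1\equiv_MX_2$ and $X_i\ind^*_MY_i$ for $i=1,2$, then there is $X\ind^*_MY_1Y_2$ with $X\equiv_{MY_i}X_i$ for $i=1,2$.
\end{itemize}
Then $T$ is simple and $\ind^*$ is forking independence.
\end{fact}

In $T^Q$, define $X\ind^*_ZY$ to mean
\[
W(XZ)\cap W(YZ)=W(Z)\qquad\text{and}\qquad c(XZ)\ind\nolimits^0_{c(Z)}c(YZ).
\]
We call the first of these the \emph{linear condition}.

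\begin{prop}\label{simple}
The theory $T^Q$ is simple, and $\ind^*$ is its forking independence. If $T_0$ is supersimple or stable, so is $T^Q$.
\end{prop}

\begin{proof}
Automorphisms act semilinearly on $V$ and respect $W$ and $c$, so $\ind^*$ is invariant. Symmetry is clear. Finite character follows from Lemma \ref{closure}(2) and the same property of $W$ and $\ind^0$.

\emph{Transitivity.} Let $Z\subseteq Y\subseteq Y'$. The modular law gives
\[
W(XY)\cap W(Y')=\bigl(W(XZ)\cap W(Y')\bigr)+W(Y).
\]
So the linear condition for $X\ind^*_ZY'$ is equivalent to the conjunction of those for $X\ind^*_ZY$ and $X\ind^*_YY'$. Assume these conditions. By Lemma \ref{closure}(3), $c(XY)=\acl(c(XZ)\,c(Y))$. Hence $c(XY)\ind^0_{c(Y)}c(Y')$ is equivalent to $c(XZ)\ind^0_{c(Y)}c(Y')$, and we conclude by transitivity in $T_0$.

\emph{Local character.} Let $X$ be finite. Then $W(X)\cap W(Y)$ is finite-dimensional, so it lies in $W(Y_0)$ for some finite $Y_0\subseteq Y$. For $Y_0\subseteq Y_1\subseteq Y$, the modular law gives
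\[
W(XY_1)\cap W(Y)=W(Y_1)\qquad\text{and}\qquad W(XY_0)\cap W(Y_1)=W(Y_0).
\]
By Lemma \ref{closure}(3), $c(XY_1)=\acl(c(XY_0)\,c(Y_1))$. By Lemma \ref{closure}(2) and local character in $T_0$, we can choose such a $Y_1$ of size at most $|T_0|$ with $c(XY_0)\ind^0_{c(Y_1)}c(Y)$. Then $X\ind^*_{Y_1}Y$. If $T_0$ is supersimple, $Y_1$ can be taken finite.

\emph{Extension.} Choose bases $d\subseteq Z$ of $W(Z)$ and $df\subseteq XZ$ of $W(XZ)$. Take a $T_0$-conjugate $A$ of $c(XZ)$ over $c(Z)$ with $A\ind^0_{c(Z)}c(YZ)$. Take a tuple $f'$, indexed like $f$, that is linearly independent over $W(YZ)$. Lemma \ref{frames} gives an elementary map $\langle c(XZ),df\rangle\to\langle A,df'\rangle$ that fixes $\langle c(Z),d\rangle$, and hence $Z$, pointwise. The image $X'$ of $X$ has $c(X'Z)=A$ and $W(X'Z)=Q(df')$. So $X'\ind^*_ZY$.

\emph{Independence theorem.} Let $M_0=c(M)$, a model of $T_0$, and let $d\subseteq M$ be a basis of $W(M)$. Put $A_i=c(X_iM)$ and $B_i=c(Y_iM)$. Choose bases $df_i\subseteq X_iM$ and $dg_i\subseteq Y_iM$ of the respective spans. We may assume that an automorphism over $M$ takes $X_1A_1f_1$ to $X_2A_2f_2$.

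The independence theorem in $T_0$ gives $A\ind^0_{M_0}B_1B_2$ with the same $T_0$-type as $A_i$ over $B_i$, for $i=1,2$. Choose $f$, indexed like $f_1$, linearly independent over $W(MY_1Y_2)$. Let $X$ be the image of $X_1$ under the map $\langle A_1,df_1\rangle\to\langle A,df\rangle$ of Lemma \ref{frames}. It is also the image of $X_2$ under the corresponding map from $\langle A_2,df_2\rangle$.

Since $X_i\ind^*_MY_i$, the tuple $df_ig_i$ is independent. Apply Lemma \ref{frames} to the frames
\[
(\acl(A_iB_i),\,df_ig_i)\qquad\text{and}\qquad(\acl(AB_i),\,dfg_i).
\]
The resulting elementary map fixes $MY_i$ and takes $X_i$ to $X$, so $X\equiv_{MY_i}X_i$. Finally, $c(MY_1Y_2)=\acl(B_1B_2)$ by Lemma \ref{closure}(3), so $X\ind^*_MY_1Y_2$.

Fact \ref{KP} now applies, and the proof of local character gives the claim about supersimplicity. Suppose $T_0$ is stable, $X_1\equiv_MX_2$, and both are independent from $Y$ over $M$. In the notation above, $A_1$ and $A_2$ have the same $T_0$-type over $c(YM)$, so $X_1\equiv_{MY}X_2$ by Lemma \ref{frames}. Thus types over models are stationary, and $T^Q$ is stable.
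\end{proof}

\subsection{Independence of generic vectors in an expansion}

We first recall generic types. Let $G$ be an $\emptyset$-definable abelian group in a simple theory. An element $g\in G$ is \emph{generic over $A$} if $g+h\ind Ah$ whenever $h\in G$ and $g\ind_Ah$. Taking $h=0$ shows that then $g\ind A$.

\begin{fact}[Pillay \cite{Pil98}; see also {\cite[Section 4.1]{Wag00}}]\label{generics}\leavevmode
\begin{enumerate}
\item[(a)] There are generic elements over every small set.
\item[(b)] For $A\subseteq B$, an element $g$ is generic over $B$ exactly when it is generic over $A$ and $g\ind_AB$.
\item[(c)] If $g$ is generic over $A$ and $h\in G\cap\dcl(A)$, then $g+h$ is generic over $A$.
\end{enumerate}
\end{fact}

The following consequences are standard. We include proofs because the argument rests on them.

\begin{lemma}\label{absolute}
Let $G$ and $G'$ be $\emptyset$-definable abelian groups in a simple theory.
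\begin{enumerate}
\item An $A$-definable automorphism of $G$ preserves genericity over $A$.
\item If $(g',g)$ is generic in $G'\times G$ over $A$, then $g$ is generic in $G$ over $Ag'$.
\item An element generic over $A$ lies in no $A$-definable set that has infinitely many pairwise disjoint translates.
\end{enumerate}
\end{lemma}

\begin{proof}
We use this criterion: \emph{if $h$ is generic over $Cg$ and $g+h\ind_Ch$, then $g$ is generic over $C$.} Indeed, $g+h$ is generic over $Cg$ by (c), hence over $C$ and over $Ch$ by (b). So $g$ is generic over $Ch$ by (c), and over $C$ by (b).

(1) Let $\theta$ be the automorphism and $g$ generic over $A$. Take $h$ generic over $Ag$. Then $g\ind_A\theta^{-1}h$, so $g+\theta^{-1}h\ind_A\theta^{-1}h$. Applying $\theta$ gives $\theta g+h\ind_Ah$. By the criterion, $\theta g$ is generic over $A$.

(2) Take $h$ generic in $G$ over $Ag'g$. Adding $(0,h)$ to $(g',g)$ gives $(g',g+h)\ind Ah$. Hence $g+h\ind_{Ag'}h$, and the criterion applies with $C=Ag'$.

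(3) Let $D$ be such a set, and suppose $g\in D$ is generic over $A$. By Ramsey's theorem and compactness, there is an $A$-indiscernible sequence $(h_i)$ with the sets $D+h_i$ pairwise disjoint. So the formula $x\in D+h_0$ divides over $A$. Replacing $g$ by a conjugate over $A$, we may assume $g\ind_Ah_0$. Then $g+h_0$ satisfies this formula and is independent from $Ah_0$, a contradiction.
\end{proof}

From now on $Q$ is the commutator division ring of $T_0$, and $T=T^Q$. Fix $\varphi(x_0,\ldots,x_k)$, and write out the word $w_k$ letter by letter:
\[
w_k=z_{l(n)}^{\varepsilon(n)}\cdots z_{l(1)}^{\varepsilon(1)},\qquad\varepsilon(t)=\pm1.
\]
Each of $z_0,\ldots,z_k$ occurs. For $a\in S_{\varphi,l}$ and $v=(v_0,\ldots,v_{n-1})\in V^n$, with $v_n=v_0$, define the tuple of vectors
\[
\alpha_l(a,v)=\bigl(v_t-Z_a^{\varepsilon(t)}v_{t-1}\;:\;l(t)=l\bigr).
\]
By Proposition \ref{commutators}, the functions $\alpha_l$ are $\emptyset$-definable in $T$.

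Let $T'$ be a simple theory interpreting $T$ without parameters, and work in a monster model of $(T')^{\mathrm{eq}}$. The interpreted structure is a sufficiently saturated model of $T$, for which we keep the notation $(\M_0,V)$. Independence and genericity now refer to $T'$.

\begin{prop}\label{main}
Let $B\subseteq\M_0$ be small, and let $v$ be generic in the group $V^n$ over $B$. For all $a_0,\ldots,a_k$ from $B$,
\[
\models\varphi(a_0,\ldots,a_k)\quad\Longleftrightarrow\quad
\alpha_0(a_0,v)\nind\alpha_1(a_1,v)\ldots\alpha_k(a_k,v).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{cycle} with $s_t=Z_{a_{l(t)}}^{\varepsilon(t)}$. The product $s$ is $w_k(Z_{a_0},\ldots,Z_{a_k})$, and the maps in that lemma are $B$-definable. Put
\[
\alpha=(u_t:l(t)=0),\qquad\beta=(u_t:l(t)\neq0).
\]
Up to the order of their entries, these are the two sides of the displayed forking relation.

Suppose $\varphi(a_0,\ldots,a_k)$ fails. Then $s=-1$ by Proposition \ref{commutators}. By Lemmas \ref{cycle}(2) and \ref{absolute}(1), $(\beta,\alpha)$ is generic in $V^n$ over $B$. By Lemma \ref{absolute}(2), $\alpha$ is generic over $B\beta$. In particular $\alpha\ind\beta$.

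Now suppose $\varphi(a_0,\ldots,a_k)$ holds, so $s=1$. Choose $r'$ with $l(r')\neq0$. By Lemmas \ref{cycle}(1) and \ref{absolute}(1), the tuple $(v_0,(u_t)_{t\neq r'})$ is generic over $B$. It contains $\alpha$, so $\alpha$ is generic over $\emptyset$ by Lemma \ref{absolute}(2) and Fact \ref{generics}(b).

Assume for a contradiction that $\alpha\ind\beta$. Then $\alpha$ is generic over $\beta$. Choose $r$ with $l(r)=0$. By Lemma \ref{absolute}(2), $u_r$ is generic in $V$ over $(u_t)_{t\neq r}$. But by Lemma \ref{cycle}(3) there is a piece $Q_i$ such that $u_r$ lies in
\[
D=\sum_{t\neq r}Q_i\,u_t .
\]
This set is definable over $(u_t)_{t\neq r}$, since the scalars are quantified out. It is contained in a finite-dimensional subspace of the infinite-dimensional space $V$, so it has infinitely many pairwise disjoint translates. This contradicts Lemma \ref{absolute}(3).
\end{proof}

Theorem \ref{universal} follows from Lemma \ref{frames}, Propositions \ref{simple} and \ref{main}, and the existence of generic elements.

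\subsection{The formulas witnessing forking}

In Proposition \ref{main}, different dependent tuples may have different types, and so different witnessing formulas. To prove Theorem \ref{permanent} we make these types equal.

Let $H$ be the countable generic ordered $(k+1)$-partite $(k+1)$-uniform hypergraph, with parts $P_0<\cdots<P_k$. A family $(b_g)_{g\in H}$ is \emph{$H$-indiscernible over $C$} if $\tp(b_{\bar g}/C)$ depends only on the quantifier-free type of $\bar g$ in $H$. The following is a consequence of the Ne\v{s}et\v{r}il--R\"odl theorem.

\begin{fact}[{\cite[Section 4]{CPT19}}]\label{modeling}
Let $C$ be small and let $(b_g)_{g\in H}$ be a family of tuples. There is a family $(b'_g)_{g\in H}$, $H$-indiscernible over $C$, with this property: if a formula over $C$ holds of $b'_{\bar g}$, then it holds of $b_{\bar h}$ for some $\bar h$ with the same quantifier-free type as $\bar g$.
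\end{fact}

\begin{proof}[Proof of Theorem \ref{permanent}]
Let $T_0$ be the theory of the generic structure with a relation $R_k$ on $(k+1)$-tuples of distinct elements for each $k\geq1$. It is countable and supersimple of SU-rank one. Let $T$ be the countable supersimple theory given by Theorem \ref{universal}. Fix $T'$ and $k$, and take $\varphi=R_k$.

Choose $(b_g)_{g\in H}$ in $\M_0$ such that, for $g_l\in P_l$, the formula $R_k(b_{g_0},\ldots,b_{g_k})$ holds exactly on the edges of $H$. Extraction by Fact \ref{modeling} preserves this condition, so we may assume that $(b_g)$ is $H$-indiscernible over $\emptyset$ in $T'$. Take $v$ generic in $V^n$ over all the $b_g$. Apply Fact \ref{modeling} again, now over $v$, to obtain $(b'_g)$.

We claim that $v$ is still generic over all the $b'_g$. Since $(b_g)$ was already indiscernible, $b'_{\bar g}\equiv b_{\bar h}$ whenever $\bar g$ and $\bar h$ have the same quantifier-free type. If $\chi(v,b'_{\bar g})$ holds, then $\chi(v,b_{\bar h})$ holds for some such $\bar h$. The formula $\chi(y,b_{\bar h})$ does not fork over $\emptyset$, so neither does $\chi(y,b'_{\bar g})$. Thus $v\ind(b'_g)_{g\in H}$, and the claim follows from Fact \ref{generics}(b).

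For $g\in P_l$, put $a_g=\alpha_l(b'_g,v)$. This family is $H$-indiscernible. By Proposition \ref{main}, for $g_l\in P_l$,
\[
a_{g_0}\nind a_{g_1}\ldots a_{g_k}\quad\Longleftrightarrow\quad g_0\ldots g_k\text{ is an edge.}
\]
Let $(a_0,\ldots,a_k)$ be the tuple corresponding to some edge. Let $\psi$ be a formula in its type such that $\psi(x_0,a_1,\ldots,a_k)$ forks over $\emptyset$.

All edges have the same quantifier-free type in $H$, so $\psi$ holds on every edge. All tuples in $P_1\times\cdots\times P_k$ also have the same quantifier-free type, so every instance $\psi(x_0,a_{g_1},\ldots,a_{g_k})$ forks over $\emptyset$. Hence $\psi$ fails on every non-edge, where $a_{g_0}$ is independent from $a_{g_1}\ldots a_{g_k}$. Therefore $\psi$ traces $H$, and it has $\mathrm{IP}_k$.

For $k=1$ this shows that $(T')^{\mathrm{eq}}$ does not have stable forking. By \cite{CP18}, neither does $T'$. The case of an interpretation with parameters follows by naming them.
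\end{proof}

\begin{remark}
Proposition \ref{main} uses only that $V$ is an infinite-dimensional space over a piecewise definable division ring in which the conclusion of Proposition \ref{commutators} holds for the given $\varphi$. For $k=1$ and $\varphi$ the edge relation, this is true in the example of \cite{FM26}, where the functions $\alpha_0,\alpha_1$ are their linear forms up to a change of coordinates. So that example, too, has no simple expansion with stable forking.
\end{remark}

Our argument needs a definable group in order to control forking in an unknown expansion. This suggests the following.

\begin{question}\leavevmode
\begin{itemize}
\item Is there a supersimple theory of finite SU-rank, or a countably categorical simple theory, that has no simple expansion with stable forking?
\item Is there a simple theory that interprets no infinite group and has no simple expansion with stable forking?
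\end{itemize}
\end{question}

\subsection*{Sidebar: reducts}

We prove Theorem \ref{reducts}. The method of passing to a reduct by forgetting an orientation is due to Evans \cite{Eva03}.

Let $T^+$ be the model completion of the empty theory in the language with unary functions $f_1,f_2$ and a binary relation $E$; see \cite{Jer20}. It is complete and eliminates quantifiers. Any small extension of a substructure of the monster model embeds into the monster model over that substructure.

Write $\langle A\rangle$ for the generated substructure. A union of substructures is a substructure, and $E$ may be chosen freely on new pairs in an amalgam. So the relation $\langle AC\rangle\cap\langle BC\rangle=\langle C\rangle$ satisfies the conditions of Fact \ref{KP}. Thus $T^+$ is simple, and each instance of forking is witnessed by an equation $t(x)=s(y)$ between terms. Such equations are stable, so $T^+$ has stable forking.

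Write $x\to z$ if $z\in\{f_1(x),f_2(x)\}$ and $z\neq x$. Write $x\sim z$ if $x\to z$ or $z\to x$. Call $x$ and $y$ \emph{linked} if there is $z$ with
\[
x\to z\sim y\qquad\text{or}\qquad y\to z\sim x.
\]
Let $S(x,y)$ say that $x$ and $y$ are linked and $E(x,y)$ holds. Both $\sim$ and $S$ are quantifier-free definable, so they can be computed in any substructure. Let $T^-$ be the reduct to $\{\sim,S\}$. It is simple, being a reduct of a simple theory. Below, ``substructure'' always refers to the language of $T^+$.

\begin{lemma}\label{reorient}
Every $\{\sim,S\}$-isomorphism $g:A\to B$ between small substructures of the monster model is elementary in $T^-$.
\end{lemma}

\begin{proof}
We show that these maps form a back-and-forth system. Let $A'\supseteq A$ be a small substructure, and call the points of $A'\setminus A$ \emph{new}. Extend $g$ to a bijection from $A'$ to an abstract set $B'\supseteq B$. Make $B'$ into a structure extending $B$ as follows. For new $x$, put $f_i(gx)=g(f_ix)$. If at least one of $x,y$ is new, let $E(gx,gy)$ hold exactly when $S(x,y)$ does.

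Arrows out of new points are preserved by $g$. No arrow leaves $A$ in $A'$, or $B$ in $B'$. Hence $g$ preserves $\sim$ and its negation. It also preserves $S$ and its negation on $A$.

Consider a pair $x,y$ containing a new point. If $S(x,y)$ fails, then $E(gx,gy)$ fails, and so does $S(gx,gy)$. If $S(x,y)$ holds, we must show that $gx$ and $gy$ are linked. Being linked is symmetric, so assume $x$ is new. A witness $x\to z\sim y$ is preserved, and so is a witness $y\to z\sim x$ with $y$ new. In the remaining case $y\to z\sim x$ with $y\in A$. Then $z\in A$, so $x\to z$, and $x\to z\sim y$ is a witness of the first kind.

Thus $g:A'\to B'$ is a $\{\sim,S\}$-isomorphism. Now embed $B'$ into the monster model over $B$.
\end{proof}

Call a point $a$ \emph{isolated over} a substructure $A$ if $a\notin A$, both functions fix $a$, and $E$ holds of no pair from $A\cup\{a\}$ that involves $a$. Then $a$ has no $\sim$ or $S$ relation with any point of $A\cup\{a\}$. Let $b$ be isolated over $\emptyset$, and let $a$ be isolated over $\{b\}$.

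\begin{lemma}\label{twotypes}
In $T^-$, we have $a\ind b$, and the formula $S(x,b)$ divides over $\emptyset$.
\end{lemma}

\begin{proof}
Let $(b_i)_{i<\omega}$ be a $T^-$-indiscernible sequence with $b_0=b$. Choose automorphisms $\sigma_i$ of the reduct with $\sigma_ib=b_i$. Let $A\ni b$ be a small substructure closed under all $\sigma_i^{\pm1}$, and let $a'$ be isolated over $A$. By Lemma \ref{reorient}, the map that is $\sigma_i$ on $A$ and fixes $a'$ is elementary in $T^-$. So $a'b_i\equiv a'b\equiv ab$ for all $i$, and $\tp(a/b)$ does not divide over $\emptyset$.

Next choose $c_0=b,c_1,\ldots$, each isolated over the preceding ones. This sequence is indiscernible. No arrow leaves $c_m$, so $S(x,c_m)$ implies that $x\to z\to c_m$ for some $z$. For a given $x$, this happens for at most four values of $m$. So $S(x,b)$ divides over $\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reducts}]
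Take a substructure on distinct points $z$ and $a_i,b_i$ for $i<\omega$, in which $f_1$ and $f_2$ are constant with value $z$, and $E=\{(a_i,b_j):i<j\}$. By quantifier elimination, $(a_ib_i)_{i<\omega}$ is indiscernible.

For $i\geq j$, the substructure $\{a_i,z,b_j\}$ is a $\sim$-path on which $S$ is empty. So is a substructure $\{a,z',b\}$ with $f_1(z')=a$, $f_2(z')=b$ and $E$ empty. By Lemma \ref{reorient}, $a_ib_j\equiv ab$ in $T^-$. Hence $a_i\ind b_j$ in $T^-$ by Lemma \ref{twotypes}, and every $b_j$ has the same $T^-$-type as $b$.

For $i<j$ we have $S(a_i,b_j)$, so $a_i\nind b_j$ in $T^-$, again by Lemma \ref{twotypes}. Consequently, if $\psi(x,b_1)\in\tp(a_0/b_1)$ is a formula of $T^-$ that forks over $\emptyset$, then $\psi(a_i,b_j)$ holds exactly when $i<j$. So $\psi$ is unstable, and $T^-$ does not have stable forking.
\end{proof}

\end{document}
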